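\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{R\'enyi Problem for Sources with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1960 R\'enyi asked how many random queries are needed to identify $n$ labeled objects. When inconclusive queries are ignored, the answer is the height $H_n$ of a random PATRICIA trie. The second term of $H_n$ is known to be of order $\sqrt{\log n}$ for fair coin tosses and of order $\log\log n$ for biased ones. We show that these are the extreme cases of a single formula. For every quasi-Bernoulli source, a class that contains Gibbs measures as well as Markov and hidden Markov chains with positive transitions, almost surely
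\[
H_n=\min_{\beta\ge2}\left\{\frac{\beta\log n}{(\beta-1)h_\beta}+\frac\beta2\right\}+O(1),
\]
where $h_\beta$ is the R\'enyi entropy rate of order $\beta$. We obtain formulas of the same precision for the fillup level, for digital search trees, and for the longest Lempel--Ziv'78 phrase. We also prove that the height and the fillup level of both trees are concentrated on two consecutive integers. For a Markov chain the second term is of order $\sqrt{\log n}$ if the graph of its most likely cycles has positive entropy, and of order $\log\log n$ otherwise. With unbounded memory every exponent between $0$ and $1/2$ occurs.
\end{abstract}

\section{Introduction}

R\'enyi \cite{renyi} posed the following search problem. A set of $n$ objects carries $n$ distinct hidden labels. A query names a random set of labels, and the answer is the set of objects that carry them. Successive answers split the objects into finer and finer classes. A query that fails to split a class of two or more objects is \emph{inconclusive} for that class, and is redrawn there until it succeeds. We write $H_n$ for the number of queries after which all labels are known, and $F_n$ for the last time at which none is known.

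Suppose that each label enters each query independently with probability $p=1-q\ge1/2$. Pittel and Rubin \cite{PR} treated $p=q$, and Drmota, Magner and Szpankowski \cite{DMS} treated $p>q$. They proved that with high probability
\begin{equation}\label{known}
H_n=\begin{cases}
\log_2n+\sqrt{2\log_2n}+o(\sqrt{\log n}), & p=q,\\
\log_{1/p}n+\frac12\log_{p/q}\log n+o(\log\log n), & p>q.
\end{cases}
\end{equation}
This phase transition raises several questions. Which property of the input decides the second term? Are there other phases? What happens when successive decisions about a label depend on each other, as the letters of a text do? We answer these questions by determining $H_n$ and $F_n$ up to a bounded error for a large class of sources with memory.

Record the successive decisions about each label as an infinite string. The tree of classes is then the PATRICIA trie of these strings \cite[Lemma 1]{DMS}. This identification does not use the law of the strings, so from now on we work with trees, over any finite alphabet $\A$ with $d\ge2$ letters.

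Let $X_1,X_2,\dots$ be independent infinite strings with a common law $\mu$, the \emph{source}. Write $P(w)$ for the probability that a string begins with the word $w$, and $w|_i$ for the prefix of $w$ of length $i$. We build two trees from $X_1,\dots,X_n$.
\begin{itemize}
\item A word is \emph{branching} if at least two of its one-letter extensions begin some string. The \emph{PATRICIA trie} has the branching words as internal nodes and the strings as leaves. The depth of a node is its number of branching proper prefixes. The height $H_n$ is the largest depth of a leaf. The fillup level $F_n$ is the largest $k$ with $d^k$ internal nodes at depth $k$.
\item In the \emph{digital search tree} (DST) the strings arrive in order, and each is stored at its shortest unoccupied prefix. The height $H_n^*$ is the largest length of an occupied word. The fillup level $F_n^*$ is the largest $k$ such that all words of length $k$ are occupied.
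\end{itemize}
We assume throughout that the source is \emph{quasi-Bernoulli} (see \cite{BMP}): for some constant $C$,
\begin{equation}\label{QB}
P(a)\ge C^{-1},\qquad C^{-1}P(u)P(v)\le P(uv)\le C\,P(u)P(v)
\end{equation}
for all letters $a$ and words $u,v$. Stationarity is not required.

\begin{example}[Quasi-Bernoulli sources]
Condition \eqref{QB} holds for memoryless sources and for Markov chains of any finite order, if all initial and transition probabilities are positive. It holds for hidden Markov chains under the same assumption on the hidden chain, if every letter can be emitted. By the Gibbs property \cite{Bowen}, it holds for the equilibrium state of every H\"older potential on $\A^{\mathbb N}$. It is preserved when $\mu$ is multiplied by a density bounded away from $0$ and $\infty$.
\end{example}

Our main result (Theorem~\ref{thmH}) says that R\'enyi's problem is solved by R\'enyi's entropies. Let
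\[
h_\beta=\lim_{k\to\infty}\frac1{(1-\beta)k}\log\sum_{|w|=k}P(w)^\beta .
\]
Then, almost surely and in expectation,
\begin{equation}\label{main}
H_n=\Psi(n)+O(1),\qquad\text{where}\qquad
\Psi(n)=\min_{\beta\ge2}\left\{\frac{\beta\log n}{(\beta-1)h_\beta}+\frac\beta2\right\}.
\end{equation}
The DST is lower by an explicit amount, and both fillup levels are given by entropies of negative order (Theorem~\ref{thmF}). Each of the four parameters is concentrated on two consecutive integers (Theorem~\ref{thmTwo}).

Formula \eqref{main} shows that the transition in \eqref{known} is not really about symmetry. The coefficient of $\sqrt{\log n}$ is determined by the residual entropy of the source, the entropy that remains in its most likely words. This can be positive for a very asymmetric Markov chain. We evaluate \eqref{main} for all Markov chains with positive transitions (Theorem~\ref{thmMarkov}), and show that unbounded memory produces a continuum of further phases (Theorem~\ref{thmRange}). Even for a biased coin the formula adds to \eqref{known}, since it gives
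\begin{equation}\label{coin}
H_n=\log_{1/p}n+\tfrac12\log_{p/q}\log n-\tfrac12\log_{p/q}\log\log n+O(1).
\end{equation}

We shall use the following description of the two trees repeatedly.

\begin{lemma}[Chains]\label{lemChain}
A word $w$ of length $k$ is occupied in the DST if and only if there are indices $j_0<\dots<j_k$ such that $X_{j_i}$ begins with $w|_i$ for each $i$. We have $H_n\ge k$ if and only if there are a string and $k$ other strings that leave it at $k$ different places.
\end{lemma}

\begin{proof}
The word $w$ is occupied by the first string that begins with $w$ and arrives after $w|_{k-1}$ has been occupied. The first claim follows by induction. The second restates the definition.
\end{proof}

In either tree, a height of at least $k$ is therefore certified by $k+1$ strings, which we call a \emph{chain}. Moreover, inserting strings anywhere in the sequence cannot decrease $H_n$, $H_n^*$ or $F_n^*$.

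We now review earlier work. Pittel \cite{Pittel} found the leading terms of the height and the fillup level of digital trees for mixing sources. To our knowledge, no second term was known for either of our trees for a general Markov source. For fair bits, Devroye \cite{Dev92} studied the PATRICIA trie, and Knessl and Szpankowski \cite{KS} predicted two-point concentration of its height by non-rigorous methods. Drmota, Fuchs, Hwang and Neininger \cite{DFHN} proved two-point concentration for the symmetric DST, a possibility raised by Aldous and Shields \cite{AS}. They identify the two values, whereas we locate them only up to a bounded error. For arbitrary sources, Devroye \cite{Dev05} proved concentration inequalities for $H_n$ about its mean. Some hypothesis is needed to locate this mean, as it can grow almost linearly \cite{AMN}.

For integer $\beta$, the first term in \eqref{main} is familiar as the leading term of the height of a trie whose leaves hold up to $\beta-1$ strings; see \cite{Pittel,Szp91}, and \cite{CFV} for ordinary tries over dynamical sources. The same expression gives the height constant of split trees. Zhang \cite{Zhang} recently found their second term when its infimum over $\beta$ is attained. For our sources the infimum is never attained, and the penalty $\beta/2$ determines the second term.

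As for methods, the proofs in \cite{DMS,DFHN} analyze functional equations for the profile by integral transforms. No such equations are available under \eqref{QB}, and we count chains directly. The main step is a splicing lemma, which shows that the first moment bound at the optimal $\beta$ loses only a factor $e^{O(\beta)}$. Our division of the tree into a dense top and thin branches is in the spirit of Broutin and Devroye \cite{BD}. We also use ideas from the study of the pressure at zero temperature \cite{ABG,BLL,KQ}, which are credited where they occur. We do not treat forbidden words or infinite alphabets.

The paper is organized as follows. Section~\ref{secMain} states the results. Section~\ref{secProofs} proves the formulas for the height and the fillup level, and Section~\ref{secTwo} proves two-point concentration. Section~\ref{secDepo} contains the depoissonization step. Section~\ref{secSecond} evaluates the second term.

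\section{Main Results}\label{secMain}

Logarithms without a base are natural, and we write $\ell=\log n$. The letters $c$ and $K$ denote positive constants that may change from line to line, and $n$ is always large. All constants depend only on $C$, except in Theorems~\ref{thmMarkov} and~\ref{thmRange}, where they may depend on the source.

\subsection{Basic facts about the source}

Put $\delta=C^{-2}$ and $\rho=1-\delta$. By \eqref{QB}, for every word $w$ and letter $a$,
\begin{equation}\label{step}
\delta P(w)\le P(wa)\le\rho P(w).
\end{equation}
Also by \eqref{QB}, changing one letter of a word changes its probability by a factor of at most $C^5$.

Let $Z_k(\beta)=\sum_{|w|=k}P(w)^\beta$ for real $\beta$. The ratio $Z_{k+j}(\beta)/(Z_k(\beta)Z_j(\beta))$ lies between $C^{-|\beta|}$ and $C^{|\beta|}$. By Fekete's lemma, $\Lambda(\beta)=\lim k^{-1}\log Z_k(\beta)$ exists and
\begin{equation}\label{Z}
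|\log Z_k(\beta)-k\Lambda(\beta)|\le|\beta|\log C .
\end{equation}
Thus $h_\beta=\Lambda(\beta)/(1-\beta)$. In the same way there are numbers $\chi$ and $\bar\chi$ such that
\begin{equation}\label{extreme}
C^{-1}\le e^{\chi k}\max_{|w|=k}P(w)\le C,\qquad
C^{-1}\le e^{\bar\chi k}\min_{|w|=k}P(w)\le C .
\end{equation}
They are the entropies $h_{\infty}$ and $h_{-\infty}$, and they lie in $[\log(1/\rho),\log(1/\delta)]$. For $\beta\ge0$ define
\[
R(\beta)=\Lambda(\beta)+\beta\chi,\qquad \bar R(\beta)=\Lambda(-\beta)-\beta\bar\chi .
\]
These are the growth rates of $\sum_w(P(w)/\max P)^\beta$ and $\sum_w(\min P/P(w))^\beta$. They are continuous and convex with values in $[0,\log d]$, and hence nonincreasing. Since $R(1)=\chi$, the function
\[
\alpha(\beta)=(1-1/\beta)h_\beta=-\Lambda(\beta)/\beta=\chi-R(\beta)/\beta
\]
is nondecreasing and satisfies $\chi-\chi/\beta\le\alpha(\beta)\le\chi$ for $\beta\ge1$.

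\subsection{Result on $H_n$}

We begin with a heuristic. A path of length $k$ ends with $\beta$ strings that share a prefix of length $k-\beta$ and then separate one at a time. The expected number of such groups is about $n^\beta Z_{k-\beta}(\beta)e^{-\chi\beta^2/2}$, which is near $1$ when $k\approx\ell/\alpha(\beta)+\beta/2$. Each $\beta$ should thus give an upper bound on $H_n$, and the best of them is $\Psi(n)$. In the DST the $\beta$ strings must also arrive in the right order. This costs a factor $\beta!$, which amounts to replacing $n$ by $n/\beta$. Accordingly we set
\[
\psi(n)=\Psi(n)-\frac{\log n}\chi,\qquad \Psi^*(n)=\Psi(n)-\frac{\log\psi(n)}\chi .
\]

\begin{theorem}[Asymptotics for the height]\label{thmH}
For every source satisfying \eqref{QB}, all large $n$ and all $y\ge K$,
\[
\Pr[\,|H_n-\Psi(n)|\ge y\,]+\Pr[\,|H_n^*-\Psi^*(n)|\ge y\,]\le(\log n)^{-cy}.
\]
Moreover, $H_n=\Psi(n)+O(1)$ and $H_n^*=\Psi^*(n)+O(1)$, almost surely and in expectation.
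\end{theorem}

Lemma~\ref{lemCenter} gives a form of the second term that is easier to evaluate:
\begin{equation}\label{lin}
\psi(n)=\min_{\beta\ge2}\left\{\frac\beta2+\frac{R(\beta)\log n}{\chi^2\beta}\right\}+O(1).
\end{equation}

\begin{example}[The transition window]
Since the constants depend only on $C$, the source may vary with $n$. Take independent bits with $\log(p/q)=\zeta/\sqrt{\log_2n}$, where $\zeta\ge0$ is bounded. Then $R(\beta)=\log(1+(q/p)^\beta)$ and $\chi=\log2+O(\ell^{-1/2})$. Substituting $\beta=t\sqrt{\log_2n}$ in \eqref{lin} gives
\[
\E[H_n]=\log_{1/p}n+\sqrt{\log_2n}\;\min_{t>0}\left\{\frac t2+\frac{\log_2(1+e^{-\zeta t})}t\right\}+O(1).
\]
The minimum equals $\sqrt2$ at $\zeta=0$ and tends to $0$ as $\zeta\to\infty$. So the transition in \eqref{known} takes place when $p-1/2$ is of order $(\log n)^{-1/2}$.
\end{example}

\subsection{Result on $F_n$}

Level $k$ stops being full when some word of length $k$ begins at most one string. The expected number of such words is roughly $\sum_{|w|=k}e^{-nP(w)}$, and the inequality $e^{-x}\le(\beta/x)^\beta$ bounds this by $(\beta/n)^\beta Z_k(-\beta)$. A good choice of $\beta$ is the unique solution $\varphi=\varphi(n)$ of
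\[
\varphi=\bar R(\varphi)\log n .
\]
We set $\Phi(n)=\bar\chi^{-1}\log(n/\varphi(n))$.

\begin{theorem}[Asymptotics for the fillup level]\label{thmF}
For every source satisfying \eqref{QB}, all large $n$ and all $y\ge K$,
\[
\Pr[\,|F_n-\Phi(n)|\ge y\,]+\Pr[\,|F_n^*-\Phi(n)|\ge y\,]\le(\log n)^{-cy}.
\]
Moreover, $F_n$ and $F_n^*$ equal $\Phi(n)+O(1)$, almost surely and in expectation.
\end{theorem}

\subsection{Result on concentration}

The bounded errors above are almost deterministic.

\begin{theorem}[Two-point concentration]\label{thmTwo}
For every source satisfying \eqref{QB} there are integers $k_n$, $k_n^*$ and $f_n$ such that, with probability $1-O((\log n)^{-c})$,
\[
H_n\in\{k_n,k_n+1\},\qquad H_n^*\in\{k_n^*,k_n^*+1\},\qquad F_n,F_n^*\in\{f_n,f_n+1\}.
\]
\end{theorem}

\subsection{Results on the second term}

Consider a Markov chain of finite order with positive initial and transition probabilities. Let $G$ be its transition graph, and $p_e$ the probability of the edge $e$. Then $\chi$ is the least mean value of $-\log p_e$ along a cycle. Define the \emph{excess} of a closed walk $\omega$ by
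\[
E(\omega)=\sum_{e\in\omega}(-\log p_e-\chi)\ge0 .
\]
Let $G_0$ be the union of the cycles of zero excess, and let $s$ be the logarithm of the spectral radius of its adjacency matrix. Define $\bar s$ in the same way from the cycles of greatest mean.

We have $s=0$ exactly when $G_0$ consists of disjoint cycles. In that case, let $J(\omega)$ count the edges of $\omega$ that start at a vertex of $G_0$ but are not edges of $G_0$, and put
\[
\Delta=\min\{E(\omega)/J(\omega):\ \omega\text{ a simple cycle with }J(\omega)\ge1\}>0 .
\]
This is the least mean cost of a departure from the most likely cycles.

\begin{theorem}[Markov sources]\label{thmMarkov}
For such a chain, almost surely and in expectation, the following hold up to $O(1)$:
\begin{align*}
s>0:&\quad H_n=\frac{\log n+\sqrt{2s\log n}}\chi, & H_n^*&=H_n-\frac{\log\log n}{2\chi};\\
s=0:&\quad H_n=\frac{\log n}\chi+\frac{\log\log n-\log\log\log n}{2\Delta}, & H_n^*&=H_n-\frac{\log\log\log n}\chi .
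\end{align*}
Up to $O(1)$, both fillup levels equal $(\log n-\log\log n)/\bar\chi$ if $\bar s>0$, and $(\log n-\log\log\log n)/\bar\chi$ if $\bar s=0$.
\end{theorem}

\begin{example}[Three sources]
For a fair coin $s=\chi=\log2$, and we recover the expansions of \cite{PR} and \cite{DFHN} up to $O(1)$. For a biased coin $G_0$ is a loop and $\Delta=\log(p/q)$, which gives \eqref{coin}. Finally, take the binary chain with $p_{00}=0.6$, $p_{01}=0.4$, $p_{10}=0.9$ and $p_{11}=0.1$. Since $p_{00}^2=p_{01}p_{10}$, the graph $G_0$ has the edges $00$, $01$ and $10$. Thus $s=\log((1+\sqrt5)/2)$, and this asymmetric source has a second term of order $\sqrt{\log n}$.
\end{example}

For a general source put $s=\lim_{\beta\to\infty}R(\beta)$. This is the \emph{residual entropy}, and for Markov chains it agrees with the definition above.

\begin{theorem}[Range of the second term]\label{thmRange}
For every source satisfying \eqref{QB},
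\[
c\log\log n\le\psi(n)=\bigl(\sqrt{2s}/\chi+o(1)\bigr)\sqrt{\log n}.
\]
For every $\xi\in(0,1/2)$ there is a binary source satisfying \eqref{QB} with $\psi(n)=(\log n)^{\xi+o(1)}$.
\end{theorem}

\subsection{Result on Lempel--Ziv phrases}

The Lempel--Ziv'78 algorithm \cite{ZL} cuts a single text into phrases. Each phrase is the shortest prefix of the unread text that is not yet a phrase, and we count the empty word as the first phrase. For memoryless sources the phrases form a random DST. With memory they are generated by dependent strings (see \cite{JST}), but this does not affect our formulas.

\begin{theorem}[Longest phrase]\label{thmLZ}
Parse the first $N$ letters of a text from a source satisfying \eqref{QB}. Almost surely, the longest complete phrase has length $\Psi^*(N/\log N)+O(1)$, and the shortest word that is not a phrase has length $\Phi(N/\log N)+O(1)$.
\end{theorem}

\begin{proof}
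If the phrases found so far spell $v$, the unread text has the law $\mu_v$ that gives $w$ probability $P(vw)/P(v)$. By \eqref{QB}, $C^{-1}\mu\le\mu_v\le C\mu$. The sequence of phrases has the same law as the sequence of words occupied in the DST of strings $Y_1,Y_2,\dots$, where each $Y_j$ is drawn from the current $\mu_v$.

We generate the $Y_j$ in two ways. First, write $\mu_v=C^{-1}\mu+(1-C^{-1})\mu_v'$. Then the $Y_j$ contain a subsequence of independent $\mu$-strings, of density $1/C$ almost surely. Second, draw independent $\mu$-strings and accept each with probability $C^{-1}d\mu_v/d\mu$. Then the $Y_j$ form a subsequence of these strings, again of density $1/C$.

By Lemma~\ref{lemChain}, for large $j$ the first $j$ phrases contain a DST on $\lfloor j/2C\rfloor$ independent strings in the first construction. In the second they are contained in a DST on $\lceil2Cj\rceil$ independent strings. Theorems~\ref{thmH} and~\ref{thmF} and Lemma~\ref{lemCenter}(iv) show that their height and fillup level are almost surely $\Psi^*(j)+O(1)$ and $\Phi(j)+O(1)$.

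In particular, the first $j$ phrases have total length $O(j\log j)$. Being distinct, they have total length at least $cj\log j$. So $N$ letters contain $\Theta(N/\log N)$ phrases, and Lemma~\ref{lemCenter}(iv) finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thmH} and~\ref{thmF}}\label{secProofs}

Some estimates are made in the \emph{Poisson model}, in which independent $\mu$-strings arrive at rate $n$ during the time interval $[0,1]$. Section~\ref{secDepo} transfers them to $n$ strings.

Call a word $v$ \emph{heavy} if $nP(v)\ge\ell^5$. By \eqref{step}, the words with $nP(v)\ge\delta\ell^5$ have length less than some $M=O(\ell)$, and there are at most $n$ of each length. Cut $[0,\ell^{-2}]$ into $M$ equal intervals. Let $\G$ be the event that each of these words begins a string arriving in each interval. Then
\begin{equation}\label{good}
\Pr[\G^c]\le M^2n\,e^{-\delta\ell^3/M}\le e^{-c\ell^2}.
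\end{equation}
On $\G$, every child of a heavy word begins some string. So every heavy word is branching, and by Lemma~\ref{lemChain} it is occupied in the DST by time $\ell^{-2}$.

\subsection{Proof of Theorem~\ref{thmH}}

\subsubsection{A-priori bounds}

Part (i) of the next lemma is related to the exponential lower bound of Kucherenko and Quas \cite{KQ} for the pressure of a H\"older potential.

\begin{lemma}\label{lemCenter}
Let $\beta_n$ attain the minimum in \eqref{main}. There is a constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $R(\beta)\ge C^{-9\beta}$ and $\bar R(\beta)\ge C^{-9\beta}$ for $\beta\ge1$.
\item[(ii)] $\beta_n/2\le\psi\le3\beta_n/2$ and $c_0\log\ell\le\beta_n\le K\sqrt\ell$, and \eqref{lin} holds.
\item[(iii)] $c_0\log\ell\le\varphi\le\ell\log d$.
\item[(iv)] $\Psi$, $\Psi^*$ and $\Phi$ change by $O(1)$ when $n$ is multiplied or divided by a bounded factor.
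\end{enumerate}
\end{lemma}

\begin{proof}
(i) Changing one letter of a most likely word of length $m$ gives $m$ distinct words of probability at least $C^{-6}e^{-\chi m}$. By \eqref{Z}, $mR(\beta)\ge\log m-7\beta\log C$. Take $m=\lceil eC^{7\beta}\rceil$, which is at most $C^{9\beta}$ because $C\ge d\ge2$. For $\bar R$, start from a least likely word.

(ii) We have $\psi=\min_{\beta\ge2}\{f(\beta)+\beta/2\}$, where
\[
f(\beta)=\frac\ell{\alpha(\beta)}-\frac\ell\chi=\frac\ell\chi\cdot\frac{R(\beta)}{\chi\beta-R(\beta)} .
\]
As $R$ is nonincreasing, $f(2\beta)\le f(\beta)/2$. Comparing $\beta_n$ with $2\beta_n$ gives $f(\beta_n)\le\beta_n$, which proves the bounds on $\psi$. Together with (i) it gives $\chi^2\beta_n^2\ge\ell C^{-9\beta_n}$, so $\beta_n\ge c_0\log\ell$. Since $f(\beta)\le\ell/(\chi(\beta-1))$, the choice $\beta=\sqrt\ell$ shows that $\psi=O(\sqrt\ell)$.

Let $f_0(\beta)=\ell R(\beta)/(\chi^2\beta)$. Then $0\le f-f_0\le f_0/(\beta-1)$. The same doubling argument shows that $f_0(\beta)\le\beta$ at a minimizer of $f_0(\beta)+\beta/2$. So the two minima differ by at most $2$, which is \eqref{lin}.

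(iii) This follows from (i) and $\bar R\le\log d$.

(iv) As a function of $\ell$, $\Psi$ is a minimum of affine functions with slopes at most $2/\chi$. Also $\psi\ge1$. Finally, $\varphi$ is nondecreasing in $\ell$, while $\varphi/\ell=\bar R(\varphi)$ is nonincreasing.
\end{proof}

For the rest of the proof of Theorem~\ref{thmH} we write $\beta=\beta_n$. We treat both trees together, putting $T=\Psi$ for the PATRICIA trie and $T=\Psi^*$ for the DST.

\subsubsection{Upper bound on $H_n$}

Let $b=\lceil\beta\rceil$, $y\ge1$ and $k=\lceil T+y\rceil$. Suppose that the height is at least $k$. By Lemma~\ref{lemChain} there are a word $w$ of length $k-1$ and distinct strings beginning with $w|_{k-b},\dots,w|_{k-1}$ respectively. In the DST they arrive in this order. Their indices can be chosen in at most $\nu^b$ ways, where $\nu=n$ for the PATRICIA trie and $\nu=en/b\le Kn/\psi$ for the DST.

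Put $u=w|_{k-b}$. By \eqref{QB} and \eqref{extreme}, $P(w|_{k-b+i})\le C^2P(u)e^{-\chi i}$. Summing over $w$, and using \eqref{Z} and $\chi\ge\alpha(b)$, we bound the probability by
\[
\nu^bd^bC^{2b}e^{-\chi b(b-1)/2}Z_{k-b}(b)\le\left(K\nu\,e^{-\alpha(b)(k-b/2)}\right)^b .
\]
Now $k-b/2\ge\ell/\alpha(\beta)-(\Psi-T)+y-1/2$ and $\chi/2\le\alpha(\beta)\le\alpha(b)\le\chi$. Hence
\[
\alpha(b)(k-b/2)\ge\ell-\chi(\Psi-T)+\tfrac\chi2(y-\tfrac12)\ge\log\nu+\chi y/2-K .
\]
Since $b\ge c_0\log\ell$, we conclude that
\begin{equation}\label{upperH}
\Pr[\text{height}\ge T+y]\le(Ke^{-\chi y/2})^b\le\ell^{-cy}\qquad(y\ge K).
\end{equation}

\subsubsection{A splicing lemma}

For the lower bound we must pass from the sums $Z_m$ to the number of words of a prescribed probability. The exponent tends to infinity with $n$, so we need an estimate that is uniform in it.

\begin{lemma}\label{lemSplice}
Fix $m\ge1$, a sign $\varepsilon=\pm1$, a compact interval $I\subset(0,\infty)$ and a continuous function $x:I\to(0,\infty)$. For $\gamma\in I$, give each word $u$ of length $m$ the weight $(P(u)/x(\gamma))^{\varepsilon\gamma}$, and let $W(\gamma)$ be the total weight. Call $\gamma$ \emph{low} if the words with $P(u)\le x(\gamma)$ carry at least half of the weight, and \emph{high} if the words with $P(u)\ge x(\gamma)$ do.

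If $I$ contains a low point and a high point, then for some $\gamma\in I$,
\[
\#\{u\in\A^m:\ x(\gamma)\le P(u)\le C^5x(\gamma)\}\ge\frac{W(\gamma)}{4(m+1)\,C^{9\gamma}} .
\]
\end{lemma}

\begin{proof}
The low points and the high points form two nonempty closed sets that cover $I$. So some $\gamma$ is both low and high. Fix it, write $x=x(\gamma)$ and $W=W(\gamma)$, and let $\mathcal M$ be the set of words to be counted.

Take words $u,u'$ of length $m$ with $P(u)\le x\le P(u')$. For $0\le j\le m$, exchange their first $j$ letters:
\[
v_j=u_1\cdots u_j\,u'_{j+1}\cdots u'_m,\qquad v_j'=u'_1\cdots u'_j\,u_{j+1}\cdots u_m .
\]
Then $v_0=u'$ and $v_m=u$, and consecutive words $v_j$ differ in at most one letter. If $j$ is the largest index with $P(v_j)\ge x$, it follows that $v_j\in\mathcal M$.

The map $(u,u')\mapsto(j,v_j,v_j')$ is injective. By \eqref{QB}, the products $P(u)P(u')$ and $P(v_j)P(v_j')$ differ by a factor of at most $C^4$. A word of $\mathcal M$ has weight at most $C^{5\gamma}$. Summing the product of the two weights over all pairs $(u,u')$ gives
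\[
(W/2)^2\le(m+1)\,C^{4\gamma}\cdot C^{5\gamma}|\mathcal M|\cdot W.\qedhere
\]
\end{proof}

\subsubsection{Lower bound on $H_n$}

Put $\kappa=2+5/(\chi c_0)$ and $m=\lfloor\Psi-\kappa\beta\rfloor$.

\begin{lemma}\label{lemMany}
There are $\gamma\in[\beta/2,2\beta]$ and a set $\U$ of words of length $m$ such that
\[
|\U|\ge e^{\chi\gamma^2/2-K\beta},\qquad nP(u)\ge e^{\chi(\Psi-m-\gamma)}\ge\ell^5\quad\text{for all }u\in\U .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemSplice} with $\varepsilon=1$, $I=[\beta/2,2\beta]$ and $x(\gamma)=n^{-1}e^{\chi(\Psi-m-\gamma)}$. By the choice of $\kappa$, $nx(\gamma)\ge e^{5\beta/c_0}\ge\ell^5$. For $t,\gamma\in I$ let
\[
S(t,\gamma)=\log\sum_{|u|=m}\left(\frac{P(u)}{x(\gamma)}\right)^t
=t\bigl(\ell-\alpha(t)m-\chi(\Psi-m-\gamma)\bigr)+O(\beta),
\]
where we used \eqref{Z}. The definition of $\Psi$ as a minimum gives
\[
\ell-\alpha(t)m\ge\alpha(t)(\Psi-m-t/2)=\chi(\Psi-m-t/2)+O(1),
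\]
with equality for $t=\beta$. The last step holds because $\chi-\alpha(t)=O(1/\beta)$ and $\Psi-m-t/2=O(\beta)$. Taking $t=\gamma$ and $t=\beta$, we obtain
\[
S(\gamma,\gamma)\ge\frac{\chi\gamma^2}2-K\beta,\qquad
S(\beta,\gamma)\le\frac{\chi\gamma^2}2-\frac{\chi(\gamma-\beta)^2}2+K\beta .
\]
Since $\beta\to\infty$, at both endpoints of $I$ we have $e^{S(\beta,\gamma)}<W(\gamma)/2$.

At $\gamma=2\beta$, the words with $P(u)\le x(\gamma)$ have total weight at most $e^{S(\beta,\gamma)}$, so this point is high. At $\gamma=\beta/2$, the words with $P(u)\ge x(\gamma)$ have total weight at most $e^{S(\beta,\gamma)}$, so this point is low. Lemma~\ref{lemSplice} now gives the claim, because $m+1=O(\ell)\le e^{K\beta}$.
\end{proof}

We work in the Poisson model. Let $y\ge1$ be a constant to be chosen, and put $k=\lfloor T-y\rfloor$. For large $n$ we have $y\le\gamma$ and $0<k-m\le\kappa\beta$. Let $z$ be a most likely word of length $k-m$. By \eqref{QB} and \eqref{extreme},
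\[
C^{-1}e^{-\chi|z|}\le P(z)\le C^2P(z|_j)\,e^{-\chi(|z|-j)},
\]
so $P(z|_j)\ge C^{-3}e^{-\chi j}$. Hence, for $u\in\U$ and $w=uz$,
\begin{equation}\label{prefix}
nP(w|_i)\ge C^{-4}e^{\chi(\Psi-\gamma-i)}\qquad(m\le i\le k).
\end{equation}
Define an event $A_u$ as follows.
\begin{itemize}
\item For the PATRICIA trie: some string begins with $w$, and for each $m<i<k$ some string begins with $w|_i$ but not with $w|_{i+1}$.
\item For the DST: cut $[1/2,1]$ into equal intervals numbered $m+1,\dots,k$. For each $i$, a string beginning with $w|_i$ arrives in the $i$th interval.
\end{itemize}
The word $u$ is heavy, so on $\G\cap A_u$ the height is at least $k$. The events $A_u$ are independent, since they involve strings with different prefixes of length $m$.

Each $A_u$ asks that $k-m$ independent Poisson variables, indexed by $m<i\le k$, be nonzero. By \eqref{step} and \eqref{prefix}, the $i$th has mean at least $ce^{\chi(T-\gamma-i)}$. For the DST we use here that the intervals have length at least $c/\psi$, and that $e^{\chi\Psi^*}=e^{\chi\Psi}/\psi$. Since $1-e^{-\lambda}\ge\frac12\min(1,\lambda)$,
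\[
\Pr[A_u]\ge c^{k-m}\exp\Bigl(-\chi\sum_{i\le k}(i-T+\gamma)_+\Bigr)
\ge\exp\Bigl(-\frac\chi2(\gamma-y+1)^2-K\beta\Bigr),
\]
where $K$ does not depend on $y$. By Lemma~\ref{lemMany},
\[
\sum_{u\in\U}\Pr[A_u]\ge\exp\bigl(\chi(y-1)\beta/4-K\beta\bigr).
\]
Fix $y$ so large that this is at least $e^{2\beta/c_0}\ge\ell^2$. The probability that no $A_u$ occurs is then at most $e^{-\ell^2}$. By \eqref{good} and Lemma~\ref{lemDepo}(i), for $n$ strings,
\begin{equation}\label{lowerH}
\Pr[\text{height}\le T-K]\le e^{-c\ell^2}.
\end{equation}

As $T=O(\ell)$, the bounds \eqref{upperH} and \eqref{lowerH} prove the inequality in Theorem~\ref{thmH}, and hence the statement about expectations. For a large constant $y$ the inequality is summable along $n=2^j$. The almost sure statement follows from the Borel--Cantelli lemma, the monotonicity of the heights, and Lemma~\ref{lemCenter}(iv). \qed

\subsection{Proof of Theorem~\ref{thmF}}

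We use two observations. If every word of length $k$ begins at least two strings, then $F_n\ge k$; in particular $F_n\ge F_n^*-1$. If some word of length $k$ begins exactly one string, then the PATRICIA trie has a leaf of depth at most $k$, so that $F_n\le k-1$ and $F_n^*\le k$. We also note that, by \eqref{extreme} and Lemma~\ref{lemCenter}(iii),
\begin{equation}\label{minmass}
nP(w)\ge c\varphi\ge c\log\ell\qquad\text{whenever }|w|\le\Phi+O(1).
\end{equation}

\subsubsection{Lower bound on $F_n$}

Put $\theta=1-\delta/2$ and $\Sigma_k=\sum_{|w|=k}e^{-\theta nP(w)}$. We claim that
\begin{equation}\label{Sigma}
\Pr[\min(F_n,F_n^*)<k]\le K\Sigma_k .
\end{equation}
Let $|w|=k$. The probability that $w$ begins at most one string is at most $(1+nP(w))e^{1-nP(w)}\le Ke^{-\theta nP(w)}$. This settles the claim for $F_n$.

In the DST, the time $\tau_w$ at which $w$ is occupied is a sum of independent geometric variables with success probabilities $P(w|_i)$, $0\le i\le k$. The $i$th is stochastically at most $1$ plus an exponential variable of rate $P(w|_i)$. By \eqref{step}, $P(w)\le\rho^{k-i}P(w|_i)$, so
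\[
\E\bigl[e^{\theta P(w)\tau_w}\bigr]\le e^{(k+1)\rho^k}\prod_{j\ge0}(1-\theta\rho^j)^{-1}\le K .
\]
Thus $\Pr[\tau_w>n]\le Ke^{-\theta nP(w)}$, and \eqref{Sigma} follows.

Now let $k\le\Phi-y$ with $y\ge0$. Then $e^{k\bar\chi}\le(n/\varphi)e^{-\bar\chi y}$ and $k\bar R(\varphi)=k\varphi/\ell\le\varphi/\bar\chi$. From $e^{-x}\le(\varphi/x)^\varphi$ and \eqref{Z} we get
\begin{equation}\label{lowerF}
\Sigma_k\le\Bigl(\frac\varphi{\theta n}\Bigr)^\varphi C^\varphi e^{k\bar\chi\varphi+k\bar R(\varphi)}\le(Ke^{-\bar\chi y})^\varphi .
\end{equation}
For large $y$ this is at most $\ell^{-cy}$.

\subsubsection{Upper bound on $F_n$}

Let $m=\lceil\Phi\rceil+y_0$, where $y_0$ is a positive integer constant. We use Lemma~\ref{lemSplice} with $\varepsilon=-1$, $I=[\log m,n]$ and $x(\gamma)=\gamma/n$. By \eqref{Z},
\[
\frac{\log W(\gamma)}\gamma\ge\bar\chi y_0+\log\frac\gamma\varphi+\frac{m\bar R(\gamma)}\gamma-\log C .
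\]
If $\gamma\ge\varphi$, the two middle terms are nonnegative. If $\gamma<\varphi$, then $m\bar R(\gamma)\ge m\varphi/\ell\ge c\varphi$, so their sum is at least $-K$. We can therefore fix $y_0$ so that $W(\gamma)\ge(C^9e^5)^\gamma$ on $I$.

We claim that for some $\gamma\ge\log m$, at least $e^{3\gamma}/7$ words of length $m$ satisfy $nP(u)\le C^{15}\gamma$. The point $n$ is low. If the point $\log m$ is high, the claim follows from Lemma~\ref{lemSplice}, because $4(m+1)\le e^{2\gamma}$. Otherwise some word of length $m$ has $nP(u)<\log m$. Changing three of its letters gives $\binom m3\ge m^3/7$ words, and the claim holds with $\gamma=\log m$.

Append $y_1$ letters to each of these words, where $y_1$ is a constant with $C^{15}\rho^{y_1}\le1/2$. By \eqref{step} and \eqref{minmass}, the resulting words satisfy $1\le nP(w)\le\gamma/2$. In the Poisson model each of them begins exactly one string with probability at least $e^{-\gamma/2}$, independently of the others. The probability that none does is at most $\exp(-m^{5/2}/7)$. By Lemma~\ref{lemDepo}(i),
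\begin{equation}\label{upperF}
\Pr[\max(F_n,F_n^*)\ge\Phi+K]\le e^{-c\ell^2}.
\end{equation}

Both fillup levels are at most $\log_dn$, so \eqref{Sigma}, \eqref{lowerF} and \eqref{upperF} prove the inequality in Theorem~\ref{thmF} and the statement about expectations. The bound \eqref{upperF} is summable over all $n$, which gives the almost sure upper bounds. The almost sure lower bound for the nondecreasing sequence $F_n^*$ follows along $n=2^j$ as before, and $F_n\ge F_n^*-1$. \qed

\section{Proof of Theorem~\ref{thmTwo}}\label{secTwo}

\subsection{Concentration of $H_n$}

We again treat both trees together, in the Poisson model, and write $H$ for the height. We use the Mecke formula \cite[Chapter 4]{LP}: if $\Pi$ is a Poisson process with finite diffuse intensity $\lambda$, and $g\ge0$, then
\[
\E\sum_{S\subset\Pi,\ |S|=r}g(S,\Pi\setminus S)=\frac1{r!}\int\E\bigl[g(\{x_1,\dots,x_r\},\Pi)\bigr]\,\lambda(dx_1)\cdots\lambda(dx_r).
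\]

Let $\V$ be the set of words that are not heavy but have a heavy parent. Every string begins with exactly one of them, and $|\V|\le n$. For $v\in\V$, build a tree rooted at $v$ from the strings that begin with $v$. Let $H^v$ be $|v|$ plus its height, or $0$ if there are no such strings. The variables $H^v$ are independent. Put $\tilde H=\max_vH^v$.

For the PATRICIA trie, $H=\tilde H$ on $\G$. For the DST, Lemma~\ref{lemChain} gives $\tilde H'\le H\le\tilde H$ on $\G$, where $\tilde H'$ is computed like $\tilde H$ from the strings arriving after time $\ell^{-2}$. The variable $\tilde H'$ has the law that $\tilde H$ has after each string is deleted independently with probability $\ell^{-2}$. Such a deletion meets a given chain of at most $k+1$ strings with probability at most $(k+1)\ell^{-2}$. So for both trees, by \eqref{good} and Lemma~\ref{lemDepo}(ii),
\begin{equation}\label{tilde}
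\Pr[\text{height for $n$ strings}\ge k]=\Pr[\tilde H\ge k]+O(1/\ell)\qquad\text{if }k=O(\ell).
\end{equation}

The next lemma says that each additional level is expensive.

\begin{lemma}\label{lemRatio}
Let $\pi_v(k)=\Pr[H^v\ge k]$. There is $\eta=\ell^{-c}$ such that $\pi_v(k+1)\le\eta\,\pi_v(k)$ for all $v\in\V$ and all $k\ge\ell/\chi+\psi/2$.
\end{lemma}

\begin{proof}
We consider only the strings that begin with $v$. A \emph{cell} is a minimal extension $u$ of $v$ with $nP(u)\le1$. Every string lies in exactly one cell. There are at most $\ell^5/\delta$ cells, and by \eqref{extreme} each has length at most $\ell/\chi+K$. Put $r=\lfloor(c_0/5)\log\ell\rfloor$. Since $\psi/2\ge(c_0/4)\log\ell$, every cell has length at most $k-r-1$.

Let $\B$ be the event that some $r$ strings in a single cell can be deleted so that $H^v\ge k$ still holds. This event is increasing, and the Mecke formula gives
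\begin{equation}\label{bad}
\Pr[\B]\le\frac{\ell^5}{\delta\,r!}\,\pi_v(k).
\end{equation}

In the DST, a \emph{$k$-node} is an occupied word of length $k$. In the PATRICIA trie, a $k$-node is a word $wa$ that begins some string, where $w$ is the $(k-|v|)$th branching word on its path from $v$. In both cases a $k$-node has length at least $k$, and one exists if and only if $H^v\ge k$. We claim that outside $\B$ there are at most $dr$ $k$-nodes.

Fix one $k$-node, and a chain $S$ leading to it. In the DST, let $S$ consist of the strings stored on its path. In the PATRICIA trie, let $S$ consist of one string below it and one string leaving its path at each branching word. All strings outside $S$ can be deleted without destroying $H^v\ge k$.

Suppose that another cell contains a $k$-node. The path to that node forces at least $r+2$ strings into the cell, and at most one of them belongs to $S$. (In the DST we count the strings stored on the part of that path inside the cell.) Then $\B$ occurs. So outside $\B$ all $k$-nodes lie in one cell.

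In the DST, each further $k$-node stores a string outside $S$, so there are at most $r$ $k$-nodes in all. In the PATRICIA trie, group the $k$-nodes by their parents. Each parent other than that of the fixed node has at least two strings below it, and at most one of these is in $S$. So there are at most $r$ parents and at most $dr$ $k$-nodes. This proves the claim.

If $H^v\ge k+1$, we can delete a string so that a prefix of the deleted string is a $k$-node of the remaining tree. In the DST, delete the string stored at a $(k+1)$-node. In the PATRICIA trie, delete a string below a $k$-node that has at least two. If $\B$ fails before the deletion, it fails afterwards. The Mecke formula with one point and \eqref{extreme} now give
\[
\Pr[H^v\ge k+1,\ \B^c]\le\E\Bigl[\mathbf 1_{\B^c}\sum_{k\text{-nodes }w}nP(w)\Bigr]\le dr\,Cne^{-\chi k}\,\pi_v(k).
\]
Here $ne^{-\chi k}\le e^{-\chi\psi/2}\le\ell^{-c}$. Also $r!$ grows faster than any power of $\ell$. Adding \eqref{bad} proves the lemma.
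\end{proof}

Let $\pi(k)=\sum_v\pi_v(k)$. By independence,
\[
\Pr[\tilde H\ge k]\le\pi(k),\qquad \Pr[\tilde H<k]\le e^{-\pi(k)} .
\]
Let $k_0=\lfloor T-K\rfloor$, with $K$ from \eqref{lowerH}. Since $\psi\to\infty$, we have $k_0\ge\ell/\chi+\psi/2$. Let $k$ be the least integer with $k\ge k_0$ and $\pi(k+2)\le\eta^{1/2}$. Since $\pi(k_0)\le n$, Lemma~\ref{lemRatio} shows that $k=O(\ell)$.

We have $\Pr[\tilde H\ge k+2]\le\eta^{1/2}$. If $k>k_0$, then $\pi(k+1)>\eta^{1/2}$, so $\pi(k)>\eta^{-1/2}$ and $\Pr[\tilde H<k]\le\exp(-\eta^{-1/2})$. If $k=k_0$, we use \eqref{lowerH} instead. By \eqref{tilde}, the height lies in $\{k,k+1\}$ with probability $1-O(\ell^{-c})$.

\subsection{Concentration of $F_n$}

Let $K$ be the constant in \eqref{upperF}. By \eqref{minmass} there is $\epsilon=\ell^{-c}$ such that $e^{\delta nP(w)/4}\ge\epsilon^{-2}$ whenever $|w|\le\Phi+K+1$. Let $k$ be the least integer with $\Sigma_k>\epsilon$. By \eqref{Sigma}, both fillup levels are at least $k-1$ with probability $1-O(\epsilon)$. Hence $k\le\Phi+K+1$ by \eqref{upperF}, and $k\ge\Phi-O(1)$ by \eqref{lowerF}.

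Let $|w|=k$, let $a$ be a letter, and put $p=P(wa)$. Then $p\le\rho P(w)\le n^{-c}$, and $np\ge1$ by \eqref{minmass}. So for large $n$,
\[
np(1-p)^{n-1}\ge(1-p)^n\ge e^{-(1-3\delta/4)nP(w)}\ge\epsilon^{-2}e^{-\theta nP(w)} .
\]
Consider the number of words of length $k+1$ that begin no string, and the number that begin exactly one. Both have expectation at least $\epsilon^{-2}\Sigma_k>1/\epsilon$.

For two such words, of probabilities $p$ and $p'$, we have $1-p-p'\le(1-p)(1-p')$. In either count, the probability that both words are counted is therefore at most $1+O(n^{-c})$ times the product of the individual probabilities. By Chebyshev's inequality both counts are positive with probability $1-O(\ell^{-c})$. In that case $F_n^*\le k$ and $F_n\le k$, so we may take $f_n=k-1$. \qed

\section{Depoissonization}\label{secDepo}

We need only two elementary transfers from the Poisson model.

\begin{lemma}\label{lemDepo}
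(i) The probability of an event for $n$ strings is at most $e\sqrt n$ times its probability in the Poisson model.

(ii) For either tree, the probabilities that the height is at least $k$ in the two models differ by at most $(k+1)/\sqrt n$.
\end{lemma}

\begin{proof}
Let $N$ be the number of strings in the Poisson model. Conditioning on $N=n$ gives the model with $n$ strings, and $\Pr[N=n]\ge1/(e\sqrt n)$. This proves (i).

For (ii), pass from $\max(N,n)$ strings to $\min(N,n)$ strings by deleting a uniformly chosen subset. The height cannot increase, and a given chain of $k+1$ strings is hit with probability at most $(k+1)|N-n|/n$. Finally, $\E|N-n|\le\sqrt n$.
\end{proof}

\section{Evaluation of the Second Term}\label{secSecond}

\subsection{Proof of Theorem~\ref{thmMarkov}}

We need the behavior of a Perron eigenvalue as $\beta\to\infty$. Results of this kind are known from max-plus algebra \cite{ABG,BLL}, and we include a proof of the form that we use.

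\begin{lemma}\label{lemPerron}
We have $R(\beta)=s+O(e^{-c\beta})$ and $\bar R(\beta)=\bar s+O(e^{-c\beta})$. If $s=0$, then $R(\beta)=\Theta(e^{-\Delta\beta})$.
\end{lemma}

\begin{proof}
No closed walk has negative excess. Using shortest path distances, we can therefore choose a function $V$ on the vertices such that
\[
E_e=-\log p_e-\chi+V(v)-V(v')\ge0
\]
for every edge $e$ from $v$ to $v'$. The sum of the $E_e$ along a closed walk is its excess. So $E_e=0$ on $G_0$, and a closed walk has zero excess exactly when it lies in $G_0$.

The matrix $Q$ with entries $e^{-\beta E_e}$ is diagonally similar to the matrix with entries $e^{\beta\chi}p_e^\beta$. Its spectral radius is therefore $\lambda=e^{R(\beta)}$. Write $Q=Q_0+Q_1$, where $Q_0$ is the adjacency matrix of $G_0$. The coefficients of a characteristic polynomial are signed sums over families of disjoint cycles, so those of $Q$ and $Q_0$ differ by $O(e^{-c\beta})$. The roots of a monic polynomial are locally H\"older continuous in its coefficients. This proves the estimate for $R$, and the one for $\bar R$ is proved in the same way.

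Let $s=0$. Then $\lambda\to1$, and $\lambda>1$ by Lemma~\ref{lemCenter}(i). The positive Perron vector of $Q$ is fixed by the nonnegative matrix
\[
B=(\lambda I-Q_0)^{-1}Q_1=\sum_{i\ge0}\lambda^{-i-1}Q_0^iQ_1 .
\]
Hence $B$ is diagonally similar to a stochastic matrix. The product of its entries along any closed walk is thus at most $1$. Following a largest entry in each row of the stochastic matrix, we find a simple cycle along which the product is at least $c$.

Call a walk a \emph{piece} if it makes less than one turn around a cycle of $G_0$, possibly using no edge, and then takes one edge outside $G_0$. Summing the geometric series shows that $B_{vv'}$ is, within constant factors, the sum of $(\lambda-1)^{-J}e^{-\beta E}$ over the pieces from $v$ to $v'$. Here $E$ is the sum of the $E_e$ along the piece, and $J$ is $1$ if $v$ lies on $G_0$ and $0$ otherwise.

Cut a cycle $\omega$ that attains $\Delta$ into pieces. We obtain $(\lambda-1)^{-J(\omega)}e^{-\beta E(\omega)}\le K$, so $\lambda-1\ge ce^{-\Delta\beta}$. In the other direction, some closed walk $\omega$ of bounded length, not contained in $G_0$, satisfies $(\lambda-1)^{-J(\omega)}e^{-\beta E(\omega)}\ge c$. Since $E(\omega)\ge c$, we must have $J(\omega)\ge1$ for large $\beta$. Splitting $\omega$ into simple cycles shows that $E(\omega)\ge\Delta J(\omega)$. Hence $\lambda-1\le Ke^{-\Delta\beta}$.
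\end{proof}

Suppose that $s>0$. Since $R\ge s$, the minimum in \eqref{lin} is at least $\sqrt{2s\ell}/\chi$. The choice $\beta=\sqrt{2s\ell}/\chi$ attains this value up to $o(1)$.

Suppose that $s=0$, and put $\beta_0=(\log\ell-\log\log\ell)/\Delta$. At $\beta_0$ the expression in \eqref{lin} equals $\beta_0/2+O(1)$. For larger $\beta$ it is at least $\beta_0/2$. For $\beta=\beta_0-t$ with $t>0$, it is at least $\beta_0/2-t/2+ce^{\Delta t}\ge\beta_0/2-K$. Thus $\psi=\beta_0/2+O(1)$.

Finally, $\varphi=\Theta(\ell)$ if $\bar s>0$. If $\bar s=0$, then $\varphi\le K\ell e^{-c\varphi}$, so $\varphi=\Theta(\log\ell)$ by Lemma~\ref{lemCenter}(iii). Theorem~\ref{thmMarkov} now follows from Theorems~\ref{thmH} and~\ref{thmF}. \qed

\subsection{Proof of Theorem~\ref{thmRange}}

Lemma~\ref{lemCenter}(ii) gives $\psi\ge c\log\ell$. Since $R\ge s$, \eqref{lin} gives $\psi\ge\sqrt{2s\ell}/\chi-O(1)$. Taking $\beta=t\sqrt\ell$ with $t$ fixed gives $\limsup\psi/\sqrt\ell\le t/2+s/(\chi^2t)$. The infimum over $t>0$ is $\sqrt{2s}/\chi$, which proves the first assertion.

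For the second, we let the most likely words form a language of intermediate growth. Kucherenko and Quas \cite{KQ} use the same idea to make a pressure converge slowly. Put $\sigma=\xi/(1-\xi)\in(0,1)$. Let $\cL$ be the set of binary words in which, for each $j$, every factor of length $j$ has at most $j^\sigma+1$ ones. Let $\cL_j$ be its set of words of length $j$. By the concavity of $t^\sigma$, every word whose ones are confined to the positions $\lceil i^{1/\sigma}\rceil$, $i\ge1$, belongs to $\cL$. Hence
\begin{equation}\label{language}
2^{\lfloor j^\sigma\rfloor}\le|\cL_j|\le(j+1)^{j^\sigma+1}.
\end{equation}

Let $r(w)$ be the least number of words of $\cL$ whose concatenation is $w$. As $\cL$ is closed under taking factors,
\[
r(u)+r(v)-1\le r(uv)\le r(u)+r(v).
\]
By Fekete's lemma, $\sum_{|w|=k}e^{-r(w)}=\Theta(e^{\chi k})$ for some number $\chi$. Normalize the weights $e^{-r(w)}$ on the words of length $k$, and let $k\to\infty$ along a subsequence on which all prefix probabilities converge. We obtain a source with
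\[
P(w)=\Theta\bigl(e^{-r(w)-\chi|w|}\bigr).
\]
It satisfies \eqref{QB}. Since $r(0^k)=1$, the number $\chi$ is the one in \eqref{extreme}, and $R(\beta)$ is the growth rate of $\sum_{|w|=k}e^{-\beta r(w)}$.

Concatenating words of $\cL_j$ shows that $R(\beta)\ge(\log|\cL_j|-\beta)/j$. With $j=\lceil(4\beta)^{1/\sigma}\rceil$, \eqref{language} gives $R(\beta)\ge c\beta^{1-1/\sigma}$.

For an upper bound, fix $\sigma'\in(\sigma,1)$. By \eqref{language} and Young's inequality, $\log|\cL_j|\le\beta/2+tj$ for all $j\ge1$, where $t=K\beta^{1-1/\sigma'}$ and $K$ depends on $\sigma'$. For large $\beta$ it follows that
\[
\sum_{j\ge1}|\cL_j|\,e^{-\beta-2tj}\le e^{-\beta/2}/t<1 .
\]
Summing over all factorizations into words of $\cL$, we see that $\sum_we^{-\beta r(w)-2t|w|}$ converges. So $R(\beta)\le2t$.

We have shown that $R(\beta)=\beta^{1-1/\sigma+o(1)}$. Substituting this in \eqref{lin} gives $\psi=\ell^{\sigma/(1+\sigma)+o(1)}=\ell^{\xi+o(1)}$. \qed

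\end{document}
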